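\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\citestacks}[1]{\cite[Tag \href{https://stacks.math.columbia.edu/tag/#1}{\texttt{#1}}]{stacks}}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
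\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Discu}[equation]{Discussion}
\theoremstyle{remark}
\newtheorem{Ques}[equation]{Question}
\newtheorem{Case}{Case}

\title{Absolute purity along valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber proved Grothendieck's absolute purity conjecture for pairs of Noetherian regular schemes.
We prove absolute purity for schemes of finite presentation over an arbitrary valuation ring that are regular in the sense of Bertin.
Mixed characteristic is included, and local uniformization is not assumed.
In fact, purity holds for every regular immersion of such a scheme, with no condition on the ambient scheme.
We also prove semi-purity and a form of purity along the closed fiber.
\end{abstract}

\maketitle

Rings are commutative, and cohomology is \'etale cohomology.
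We fix an integer $n\geq1$, invertible on all schemes considered, and put $\Lambda=\bZ/n\bZ$.
Fields count as valuation rings.
The weak global dimension of a ring $A$ is written $\wdim A$.

A \emph{regular} ring or scheme is Noetherian.
A scheme locally of finite presentation over a Pr\"ufer domain is \emph{Bertin-regular} if its local rings have finite weak global dimension.
A closed immersion $Z\to X$ is a \emph{regular immersion of codimension $c$} if its ideal is of finite type and is generated at every point of $Z$ by a regular sequence of length $c$.
For a class $\mathcal{P}$ of algebras, ``ind-$\mathcal{P}$'' means a filtered colimit of members of $\mathcal{P}$.

\section{Introduction}

\subsection{Overview}
A regular immersion $i:Z\to X$ of codimension $c$ \emph{satisfies purity} if $R^qi^!\Lambda=0$ for $q\neq 2c$ and the cycle class $\Lambda\to R^{2c}i^!\Lambda(c)$ is an isomorphism, so that
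\[
Ri^!\Lambda\cong\Lambda(-c)[-2c].
\]
Purity holds when $X$ and $Z$ are smooth over a common base \cite[Exp.~XVI, \S3]{SGA4}.
Grothendieck conjectured that regularity is enough.
Thomason \cite{Tho84} proved this under restrictions on $n$, and the general case is due to Gabber; a different proof is in \cite{CS24}.

\begin{Thm}[{\cite[Th.~2.1.1]{Fuj02}}]\label{thm:Gabber}
Every closed immersion of regular schemes of constant codimension satisfies purity.
\end{Thm}

Schemes over a non-discrete valuation ring are rarely Noetherian.
For them regularity is defined homologically, following Bertin \cite{Ber72}, and the resulting notion is studied in \cite{Kna08,Lyu26}.
Purity theorems for finite \'etale covers and for torsors on \emph{smooth} schemes over Pr\"ufer rings are proved in \cite{GL23}.
We consider the cohomological problem.

\begin{Ques}\label{ques:main}
Does Theorem \ref{thm:Gabber} hold for Bertin-regular schemes over a valuation ring $V$?
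\end{Ques}

The direct approach is to write $V$ as a filtered colimit of regular local rings, descend the schemes, and apply Theorem \ref{thm:Gabber}.
Such a presentation of $V$ is a form of local uniformization, which is classical in residue characteristic zero.
In equal characteristic $p$, proofs of resolution of singularities have recently been announced, see \cite{JS26}; we do not use them.
In mixed characteristic local uniformization is open.
We know of no earlier treatment of Question \ref{ques:main}, and we answer it affirmatively for every $V$.

\subsection{Absolute purity}
Our theorem only needs a hypothesis on the subscheme.

\begin{Def}
A local ring $(A,\fm)$ is \emph{sliceable} if there is a regular sequence $\ux$ in $\fm$, possibly empty, such that $A/\ux A$ is a valuation ring.
\end{Def}

Regular local rings and valuation rings are sliceable.
So are the local rings of a Bertin-regular scheme (Lemma \ref{lem:slice}).

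\begin{Thm}[=Theorem \ref{thm:main}]\label{thm:main-intro}
Let $i:Z\to X$ be a regular immersion of codimension $c$.
If the local rings of $Z$ are sliceable, then $i$ satisfies purity.
\end{Thm}

The scheme $X$ need not be coherent, nor admit a map to the spectrum of a valuation ring.
For example, the theorem applies to every ring $A$ with a nonzerodivisor $t$ such that $A/tA$ is a valuation ring.
It answers Question \ref{ques:main}.

\begin{Cor}[=Corollaries \ref{cor:BertinPairs} and \ref{cor:duality}]
Let $X$ be a Bertin-regular scheme over a Pr\"ufer domain $D$.
\begin{enumerate}[label=$(\roman*)$]
\item Every finitely presented closed immersion $Z\to X$ with $Z$ Bertin-regular is, locally on $X$, a regular immersion satisfying purity.
\item If $f:X\to\Spec D$ is flat and quasi-projective of pure relative dimension $d$, then $Rf^!\Lambda\cong\Lambda(d)[2d]$.
\end{enumerate}
\end{Cor}

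We do not settle the corresponding question for coherent regular schemes that are not of finite presentation over a Pr\"ufer domain, except where Theorem \ref{thm:main-intro} applies.

\subsection{Other closed subsets}
For supports that are not regular we obtain the expected vanishing range.

\begin{Thm}[=Theorem \ref{thm:semi}]
Let $X$ be a Bertin-regular scheme over a Pr\"ufer domain, and let $i:T\to X$ be a closed immersion of finite presentation.
If $\wdim\cO_{X,z}\geq c$ for all $z\in T$, then $R^qi^!\Lambda=0$ for $q<2c$.
\end{Thm}

Over a discrete valuation ring, a basic case of Theorem \ref{thm:Gabber} is that of a regular closed fiber.
Over a general valuation ring the closed fiber need not be finitely presented, and the statement takes the following form.
The fibers are not assumed to be smooth.

\begin{Thm}[=Theorem \ref{thm:vertical}]
Let $V$ be a valuation ring and let $f:X\to\Spec V$ be flat and locally of finite presentation, with regular fibers.
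Let $j$ be the inclusion of the generic fiber.
Then the stalk of $R^qj_*\Lambda(q)$ at a geometric point over $z\in X$ is $\bigwedge^q(\Gamma/n\Gamma)$, where $\Gamma$ is the value group of the localization $V_{f(z)}$.
\end{Thm}

\subsection{Method}
The main case is that of a divisor $\Spec A/tA\subseteq\Spec A$, with $n=\ell$ prime and $A/tA$ smooth over a valuation ring.
In \S\ref{sec:dilatations} we deduce purity from Theorem \ref{thm:Gabber} when $A/tA$ is ind-regular.
We use dilatations in the manner of N\'eron; a related slicing result for ind-smooth maps is due to Tang \cite{Tan24}.

By alterations, a strictly henselian valuation ring becomes ind-regular after a filtered colimit of finite flat covers of degree prime to $\ell$ (\S\ref{sec:covers}).
Combining such covers with traces is a standard device, cf. \cite{ILO14,Kel17}.
The difficulty here is that they are covers of $A/tA$.
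Each one lifts to $A$, but the transition maps need not lift.
In \S\ref{sec:purity} we therefore choose the lifts independently and pass to their reduced product.
Modulo $t$ this ring receives a map from the colimit, and one more dilatation reduces us to the ind-regular case.

\section{Preliminary facts}

\subsection{Gysin maps}\label{subsec:Gysin}
Let $\ut=t_1,\ldots,t_c$ be global functions on a scheme $X$, and let $i:Z\to X$ be their zero scheme.
The Kummer class of $t_k$ has a boundary in $H^2_{V(t_k)}(X,\Lambda(1))$.
The product of these boundaries is a class $\cl(\ut)\in H^{2c}_Z(X,\Lambda(c))$, compatible with all pullbacks, cf. \cite[Cycle, \S2]{SGA45}.
Cup product with it gives a map
\[
\gamma_{\ut}(F):i^*F\longrightarrow Ri^!F(c)[2c],
\]
natural in $F\in D^+(X,\Lambda)$.
We call $\ut$ \emph{pure} if $\gamma_{\ut}(\Lambda)$ is an isomorphism.
By d\'evissage in the coefficients, it is enough to check this when $n$ is prime.

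As $X\setminus Z\to X$ is quasi-compact, the functors $R^qi^!$ commute with filtered colimits, localization, and strict henselization.
If $\ux=x_1,\ldots,x_e$ are further functions and $k:Y\to Z$ is their zero scheme in $Z$, then $\cl(\ut,\ux)=\cl(\ut)\cup\cl(\ux)$ gives
\begin{equation}\label{eq:transitive}
\gamma_{\ut,\ux}(\Lambda)=Rk^!\big(\gamma_{\ut}(\Lambda)\big)(e)[2e]\circ\gamma_{\ux|_Z}(\Lambda).
\end{equation}

For $M\in\mathrm{GL}_c(\cO(X))$ we have $\cl(M\ut)=\cl(\ut)$.
Indeed, in the universal case $X=\mathrm{GL}_c\times\bA^c$, both are the class of the smooth subscheme $\mathrm{GL}_c\times\{0\}$.
For a regular immersion, two minimal systems of generators of the ideal at a point differ by such a matrix.
So the local classes glue to the cycle class $\Lambda\to R^{2c}i^!\Lambda(c)$, and the immersion satisfies purity if and only if its local systems of $c$ equations are pure.

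\subsection{The obstruction for a divisor}
From here to the end of \S\ref{subsec:codim}, $n=\ell$ is prime.
For a $\bZ[1/\ell][t]$-algebra $A$, let
\[
\gamma_A:H^*(\Spec A/tA,\Lambda)\longrightarrow H^{*+2}_{V(t)}(\Spec A,\Lambda(1))
\]
be the cup product with $\cl(t)$, and put $\Phi(A)=\ker\gamma_A\oplus\coker\gamma_A$.
This is a functor to abelian groups.
The function $t$ is pure on $\Spec A$ if and only if $\Phi$ vanishes on the strict henselizations of $A$ at the points of $V(t)$.

\begin{Lem}\label{lem:Phi}
The functor $\Phi$ has the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item\label{Phi:colim} It commutes with filtered colimits.
\item\label{Phi:regular} If $A$ is finitely generated and $t$-torsion-free, and $A/tA$ is regular, then $\Phi(A)=0$.
\item\label{Phi:formal} If $A\to B$ is a map of $t$-torsion-free algebras inducing $A/tA\cong B/tB$, then $\Phi(A)\cong\Phi(B)$.
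\item\label{Phi:trace} If $B$ is a finite free $A$-algebra of rank prime to $\ell$, then $\Phi(A)\to\Phi(B)$ is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
The cohomology of $A$, $A[1/t]$, and $A/tA$ commutes with filtered colimits in $A$, which gives \ref{Phi:colim}.
In \ref{Phi:regular}, $A$ is regular in a neighborhood of $V(t)$, so Theorem \ref{thm:Gabber} applies.

In \ref{Phi:formal} we have $A/t^mA\cong B/t^mB$ for all $m$.
For any ring map with this property, cohomology with support in $V(t)$ and torsion coefficients is the same for $A$ and for $B$.
This is the formal gluing theorem of Fujiwara and Gabber, in the non-Noetherian form of \cite[Th.~5.4 and Th.~6.4]{BM21}.

For \ref{Phi:trace}, let $f:\Spec B\to\Spec A$.
There is a trace $f_*\Lambda\to\Lambda$ whose composite with $\Lambda\to f_*\Lambda$ is multiplication by the rank \cite[Exp.~XVII, Th.~6.2.3]{SGA4}.
So $\Lambda$ is a direct summand of $f_*\Lambda$.
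By the projection formula, $\gamma_B$ is induced by $\gamma_t(f_*\Lambda)$.
Hence $\gamma_A$ is a direct summand of $\gamma_B$.
\end{proof}

\subsection{Ind-regular rings}\label{subsec:ind}
Let $\mathcal{P}$ be a class of finitely presented algebras over a ring.
An algebra is ind-$\mathcal{P}$ if and only if every map to it from a finitely presented algebra factors through a member of $\mathcal{P}$ \citestacks{07C3}.
In particular, ind-$\mathcal{P}$ algebras are closed under filtered colimits.

By an \emph{ind-regular} ring we mean a filtered colimit of regular finitely generated $\bZ[1/\ell]$-algebras.
A smooth algebra over a filtered colimit comes from a smooth algebra at a finite stage.
Therefore an ind-smooth algebra over an ind-regular ring is ind-regular.

\subsection{Supports}
The next observation replaces Noetherian induction.
It holds for any $n$.

\begin{Lem}\label{lem:support}
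Let $Z$ be a scheme, let $C\in D^+(Z,\Lambda)$ be nonzero, and let $q$ be minimal with $\cH^q(C)\neq0$.
Then for some $z\in Z$ there is a nonzero section $s$ of $\cH^q(C)$ over $\Spec\cO^{sh}_{Z,z}$ supported at the closed point.
For every closed immersion $k:Y\to\Spec\cO_{Z,z}$ defined by a finitely generated proper ideal, $s$ is a nonzero germ of $R^qk^!C$.
\end{Lem}
\begin{proof}
Take a nonzero section of $\cH^q(C)$ over an affine scheme $U$ \'etale over $Z$.
Its support is closed and nonempty.
Let $u$ be the generic point of an irreducible component of the support, and let $z$ be its image.
The restriction $s$ to the strict henselization at $u$ is as required.
By minimality of $q$, $R^qk^!C$ is the sheaf of sections of $\cH^q(C)$ supported on $Y$.
\end{proof}

\section{Dilatations}\label{sec:dilatations}
In this section we prove purity along ind-regular divisors.
An algebra is \emph{lci} if it is a quotient of a polynomial algebra in finitely many variables by a Koszul-regular ideal.
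The kernel of every such presentation is then Koszul-regular, see \citestacks{07D0}.

\subsection{Lifting a factorization}
We cannot always lift a factorization given modulo $t$, but we can do so after making the middle term larger by an ind-smooth map.

\begin{Lem}\label{lem:dilatation}
Let $B\to A$ be a map of $t$-torsion-free $\bZ[t]$-algebras, and let $B/tB\to R\to A/tA$ be a factorization of its reduction.
Assume $R$ is ind-lci over $B/tB$.
Then there are a factorization $B\to B'\to A$, with $B'$ $t$-torsion-free, and an ind-smooth map of $B/tB$-algebras $R\to B'/tB'$ compatible with the maps to $A/tA$.

If $R$ is lci over $B/tB$, we can take $B'$ finitely generated over $B$ and $R\to B'/tB'$ smooth.
\end{Lem}
\begin{proof}
For a set $E$ of algebra generators of $R$, let $P=B[X_e\mid e\in E]$ and let $J=\ker(P\to R)$, so $t\in J$.
Put
\[
D(R,E)=P[J/t]\subseteq P[1/t].
\]
This ring is $t$-torsion-free, and $J$ generates the ideal $(t)$ in it.
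So $D(R,E)/t$ is an $R$-algebra.
Sending $X_e$ to a lift of the image of $e$ gives a $B$-algebra map $P\to A$ that takes $J$ into $tA$.
Since $A$ is $t$-torsion-free, it extends to $D(R,E)$, compatibly with $R\to A/tA$.
It remains to study the map $R\to D(R,E)/t$.

Suppose $R$ is lci and $E$ is finite.
Then $J$ is finitely generated, so $D(R,E)$ is finitely generated over $B$.
Near each point of $V(J)$, the ideal $J$ is generated by a Koszul-regular sequence $t,f_1,\ldots,f_r$ in a principal localization $P_g$.
By \citestacks{0BIQ},
\[
D(R,E)_g=P_g[y_1,\ldots,y_r]/(ty_1-f_1,\ldots,ty_r-f_r),
\]
whose reduction modulo $t$ is $R_g[y_1,\ldots,y_r]$.
Thus $D(R,E)/t$ is smooth over $R$.

In general write $R=\colim_iR_i$, over a directed set, with $R_i$ lci, and take $B'=D(R,R)$.
Consider pairs $(i,E)$, where $E$ is a finite set of generators of $R_i$.
Declare $(i,E)\leq(i',E')$ if $i\leq i'$ and $E$ maps into $E'$.
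These pairs form a directed set, and the colimit of the sets $E$ is the set $R$.
By exactness of filtered colimits, $B'=\colim D(R_i,E)$.
Therefore
\[
B'/tB'=\colim\big(D(R_i,E)/t\big)\otimes_{R_i}R
\]
is ind-smooth over $R$.
\end{proof}

\subsection{Ind-regular divisors}

\begin{Thm}\label{thm:indregular}
Let $A$ be a $t$-torsion-free $\bZ[1/\ell][t]$-algebra.
If $A/tA$ is ind-regular, then $\Phi(A)=0$.
\end{Thm}
\begin{proof}
By Lemma \ref{lem:Phi}\ref{Phi:colim}, it suffices to show that $\Phi(A_0)\to\Phi(A)$ is zero for every finitely generated subalgebra $A_0\subseteq A$.
Put $B_0=\bZ[1/\ell][t]$.
We construct a commutative diagram
\[
\begin{CD}
B_0@>>>B_1@>>>B_2@>>>\cdots\\
@VVV@VVV@VVV\\
A_0@>>>A_1@>>>A_2@>>>\cdots
\end{CD}
\]
of finitely generated $t$-torsion-free algebras, with $A_m\subseteq A$ and $B_m/tB_m$ regular.
Modulo $t$, each square will have a diagonal $A_m/tA_m\to B_{m+1}/tB_{m+1}$ making both triangles commute.

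Given $B_m\to A_m$, factor $A_m/tA_m\to A/tA$ through a regular finitely generated algebra $R$.
The map $B_m/tB_m\to R$ is of finite type between regular rings, hence lci \citestacks{0E9K}.
Lemma \ref{lem:dilatation} gives $B_m\to B_{m+1}\to A$ with $B_{m+1}/tB_{m+1}$ smooth over $R$, hence regular.
Take for the diagonal the composite $A_m/tA_m\to R\to B_{m+1}/tB_{m+1}$.
The upper triangle commutes by construction.

Let $A_{m+1}\subseteq A$ be finitely generated and contain $A_m$ and the image of $B_{m+1}$.
The two resulting maps $A_m/tA_m\to A_{m+1}/tA_{m+1}$ become equal in $A/tA$.
As their source is finitely generated, they become equal after enlarging $A_{m+1}$.
This completes the construction.

Let $B_\infty\to A_\infty$ be the colimit.
The diagonals show that it is an isomorphism modulo $t$.
By Lemma \ref{lem:Phi}\ref{Phi:colim}\ref{Phi:regular}\ref{Phi:formal},
\[
\Phi(A_\infty)\cong\Phi(B_\infty)=\colim_m\Phi(B_m)=0.
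\]
Since $A_0\to A$ factors through $A_\infty$, we are done.
\end{proof}

\section{Covers of valuation rings}\label{sec:covers}
In this section we make a valuation ring ind-regular using covers that lift to every thickening.

\subsection{Triangular algebras}

\begin{Def}
An $S$-algebra is \emph{triangular} if it has the form $S[y_1,\ldots,y_r]/(f_1,\ldots,f_r)$, where each $f_k\in S[y_1,\ldots,y_k]$ is monic in $y_k$ of degree prime to $\ell$.
\end{Def}

\begin{Discu}\label{discu:triangular}
A triangular algebra is lci and finite free of rank prime to $\ell$.
It lifts to a triangular algebra along any surjection $A\to S$, by lifting coefficients.
Triangular maps are stable under base change and composition.
A triangular algebra over a filtered colimit is defined at a finite stage.
Hence, by \S\ref{subsec:ind}, ind-triangular maps are stable under base change, composition, and filtered colimits.
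\end{Discu}

Descriptions of valuation rings as unions of monogenic algebras go back to the methods of Kaplansky \cite{Kap42}; see also \cite[\S6.3]{GR03} and \cite{CK,Pop26}.
We prove the version we need.

\begin{Lem}\label{lem:onestep}
Let $W$ be a strictly henselian valuation ring with fraction field $K$.
Assume $K$ has a nontrivial finite extension of degree prime to $\ell$.
Then there is a nontrivial finite extension $L/K$ whose valuation ring $W_L$ is ind-triangular over $W$.
\end{Lem}
\begin{proof}
Let $v$ be the valuation, extended uniquely to an algebraic closure of $K$.
Let $\Gamma$ be the value group of $K$, and let $p\neq\ell$ be the characteristic exponent of the residue field $\kappa$.

\begin{Case}
The field $\kappa$ is not algebraically closed.

Choose $u\in W$ whose residue is not a $p$th power.
The algebra $W[y]/(y^p-u)$ is finite free and its closed fiber is a field.
So each of its nonzero elements is a unit times a nonzero element of $W$.
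It is therefore a valuation ring, and it is triangular.
\end{Case}

\begin{Case}
There are a prime $q\neq\ell$ and $a\in K^\times$ with $v(a)\notin q\Gamma$.

Let $L=K(y)$ with $y^q=a$, so $\Gamma_L/\Gamma$ has order $q$.
Call $by^m$, with $b\in K^\times$, a monomial.
The valuation of $\sum_{m<q}b_my^m$ is the least valuation of a term.
Thus $W_L$ is the sum of the subrings $W[z]$, where $z\notin K$ is a monomial with $v(z)>0$.
Each $W[z]\cong W[T]/(T^q-z^q)$ is triangular, so it suffices to show these subrings form a directed family.

Two monomials with the same valuation differ by a unit of $W$.
So, given positive $\alpha_1,\alpha_2\in\Gamma_L\setminus\Gamma$, we need a positive $\zeta\in\Gamma_L\setminus\Gamma$ with
\[
\alpha_1,\alpha_2\in\bZ_{\geq0}\,\zeta+\Gamma_{\geq0}.
\]
Let $G=\bZ\alpha_1+\bZ\alpha_2$.
If $G$ is cyclic, take its positive generator.
If $G$ is archimedean of rank two, then every coset of $G\cap\Gamma$ is dense for an ordered embedding $G\subseteq\bR$, and any $\zeta\in G\setminus\Gamma$ with $0<q\zeta<\min(\alpha_1,\alpha_2)$ works.
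Otherwise $G=\bZ\delta_1\oplus\bZ\delta_2$ is ordered lexicographically, with least positive element $\delta_2$.
For large $N$, both $\alpha_k$ are nonnegative integer combinations of $\delta_1-N\delta_2$ and $\delta_2$.
If $\delta_2\in\Gamma$, take $\zeta=\delta_1-N\delta_2$.
If not, choose a large $N$ with $\delta_1-N\delta_2\in\Gamma$ and take $\zeta=\delta_2$.
\end{Case}

\begin{Case}
The field $\kappa$ is algebraically closed and $\Gamma$ is divisible by every prime other than $\ell$.

By Ostrowski's lemma, every finite extension of degree prime to $\ell$ is immediate.
Let $L=K(\theta)$ be a nontrivial immediate finite extension of least degree $d$.
By Ostrowski's lemma again, $d$ is a power of $p$.

By \cite[Th.~1]{Kap42}, $\theta$ is a pseudo-limit of a pseudo-convergent sequence $(a_\rho)$ in $K$ with no pseudo-limit in $K$.
The values $\alpha_\rho=v(\theta-a_\rho)\in\Gamma$ are strictly increasing.
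For every nonzero $g\in K[T]$ of degree less than $d$, the value $v(g(a_\rho))$ is eventually constant.
Otherwise, a polynomial of least degree for which this fails would define a nontrivial immediate extension of degree less than $d$, by \cite[Th.~3]{Kap42}.

Choose $b_\rho\in K$ with $v(b_\rho)=\alpha_\rho$, and put $\theta_\rho=(\theta-a_\rho)/b_\rho$.
This element of $W_L$ is integral over $W$ and has degree $d$.
Since $W$ is normal, $W[\theta_\rho]$ is triangular.
Now take any element $g(\theta)\in W_L$, with $\deg g<d$, and expand it using the Hasse derivatives $g_m$ of $g$:
\[
g(\theta)=\sum_m g_m(a_\rho)\,b_\rho^m\,\theta_\rho^m.
\]
For large $\rho$ the nonzero terms have valuations $\beta_m+m\alpha_\rho$, with $\beta_m$ independent of $\rho$.
These values are eventually pairwise distinct, and then all of them are nonnegative.
So $g(\theta)\in W[\theta_\rho]$ for all large $\rho$.
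Thus $W_L$ is the directed union of the rings $W[\theta_\rho]$.\qedhere
\end{Case}
\end{proof}

\subsection{An ind-regular cover}
The last paragraph of the following proof is the usual argument with alterations, cf. \cite[\S4.2]{AD21}.

\begin{Thm}\label{thm:cover}
Every strictly henselian valuation ring $W$ has an ind-triangular algebra $W'$ that is ind-regular.
\end{Thm}
\begin{proof}
By Zorn's lemma there is a maximal algebraic extension $K'$ of $\Frac W$ whose valuation ring $W'$ is ind-triangular over $W$.
The ring $W'$ is strictly henselian.
By Discussion \ref{discu:triangular} and Lemma \ref{lem:onestep}, $K'$ has no nontrivial finite extension of degree prime to $\ell$.

Let $P\subseteq W'$ be a finitely generated $\bZ[1/\ell]$-subalgebra, with fraction field $F$.
There is a projective alteration $Y\to\Spec P$ with $Y$ regular and integral, whose degree is divisible only by residue characteristics of $P$.
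This is Temkin's refinement \cite[Th.~1.2.5]{Tem17} of the theorems of de Jong and Gabber.
Let $F'$ be the function field of $Y$.
The $K'$-algebra $F'\otimes_FK'$ has dimension prime to $\ell$, so one of its residue fields has degree prime to $\ell$, and thus equals $K'$.
This gives a $K'$-point of $Y$ over $P$, which extends to a $W'$-point by properness.
As $W'$ is local, the point factors through an affine open of $Y$.
So $P\to W'$ factors through a regular finitely generated algebra, and we conclude by \S\ref{subsec:ind}.
\end{proof}

\section{Purity}\label{sec:purity}

\subsection{Divisors}

\begin{Thm}\label{thm:divisor}
Let $A$ be a $t$-torsion-free $\bZ[1/\ell][t]$-algebra.
Assume $A/tA$ has an ind-triangular algebra $R$ that is ind-regular.
Then $\Phi(A)=0$.
\end{Thm}
\begin{proof}
Write $R=\colim_{i\in I}R_i$, with $I$ a directed set and $R_i$ triangular over $A/tA$.
For each $i$ choose a triangular $A$-algebra $A_i$ with $A_i/tA_i=R_i$.
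We require no maps between the $A_i$.
Put
\[
A'=\colim_{i\in I}\prod_{j\geq i}A_j,
\]
where the transition maps are the projections.

The map $\Phi(A)\to\Phi(A')$ is injective.
Indeed, by Lemma \ref{lem:Phi}\ref{Phi:colim}, an element of the kernel vanishes in $\Phi(\prod_{j\geq i}A_j)$ for some $i$.
It then vanishes in $\Phi(A_i)$, so it is zero by Lemma \ref{lem:Phi}\ref{Phi:trace}.

On the other hand, $A'$ is $t$-torsion-free and $A'/tA'=\colim_i\prod_{j\geq i}R_j$.
The transition maps of $(R_i)$ define maps $R_i\to\prod_{j\geq i}R_j$, and their colimit is an $A/tA$-algebra map $R\to A'/tA'$.
As $R$ is ind-lci over $A/tA$, Lemma \ref{lem:dilatation} gives a factorization $A\to B\to A'$, with $B$ $t$-torsion-free and $B/tB$ ind-smooth over $R$.
Then $B/tB$ is ind-regular, so $\Phi(B)=0$ by Theorem \ref{thm:indregular}.
The injective map $\Phi(A)\to\Phi(A')$ is therefore zero.
\end{proof}

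\begin{Cor}\label{cor:smoothdivisor}
Let $t$ be a nonzerodivisor in a ring $A$.
If $A/tA$ is smooth over a valuation ring, then $t$ is pure.
\end{Cor}
\begin{proof}
Let $B$ be a strict henselization of $A$ at a point of $V(t)$.
It is $t$-torsion-free, and $S=B/tB$ is ind-smooth over a strict henselization $W$ of a localization of the given valuation ring.
The ring $W$ is again a valuation ring \citestacks{0ASK}.
Take $W'$ as in Theorem \ref{thm:cover}.
Then $S\otimes_WW'$ is ind-triangular over $S$.
It is also ind-smooth over $W'$, hence ind-regular.
So $\Phi(B)=0$ by Theorem \ref{thm:divisor}.
\end{proof}

\subsection{Higher codimension}\label{subsec:codim}
Blowing up, and passing from pointwise statements to pairs by transitivity, are also steps in Gabber's proof \cite{Fuj02}.
Here spectra of valuation rings take the place of points.

\begin{Thm}\label{thm:valuation}
Let $\ut=t_1,\ldots,t_c$ be a regular sequence in a ring $A$ such that $A/\ut A$ is a valuation ring.
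Then $\ut$ is pure.
\end{Thm}
\begin{proof}
We may assume $c\geq1$.
Let $X=\Spec A$ and $Y=V(\ut)$, and let $g:X\to\bA^c=\bA^c_{\bZ[1/\ell]}$ be given by $\ut$.
Let $u:X\setminus Y\to X$ and $u_0:\bA^c\setminus\{0\}\to\bA^c$ be the inclusions.
The coordinates on $\bA^c$ are pure.
So $\ut$ is pure if and only if the base change map $g^*Ru_{0*}\Lambda\to Ru_*\Lambda$ is an isomorphism.

Blow up $Y$ and the origin to get a commutative square
\[
\begin{CD}
X'@>{g'}>>B\\
@V{\pi}VV@VV{\pi_0}V\\
X@>{g}>>\bA^c.
\end{CD}
\]
Since $\ut$ is regular, the exceptional divisor of $\pi$ is $\bP^{c-1}_Y$ \citestacks{00LN}.
Hence $X'\to X\times_{\bA^c}B$ is a surjective closed immersion, and proper base change \citestacks{095T} applies to the square.

Write $u=\pi u'$ and $u_0=\pi_0u_0'$.
On the $k$th standard charts, both exceptional divisors are defined by $t_k$.
This function is pure on the chart of $B$ by smoothness, and on the chart of $X'$ by Corollary \ref{cor:smoothdivisor}.
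So $g'^*Ru'_{0*}\Lambda\to Ru'_*\Lambda$ is an isomorphism.
The base change map for $g$ is now the composite of isomorphisms
\[
g^*R\pi_{0*}Ru'_{0*}\Lambda\longrightarrow R\pi_*g'^*Ru'_{0*}\Lambda\longrightarrow R\pi_*Ru'_*\Lambda.\qedhere
\]
\end{proof}

\subsection{Sliceable subschemes}
We again allow arbitrary $n$.
Theorem \ref{thm:valuation} remains true by d\'evissage.

\begin{Thm}\label{thm:main}
Let $i:Z\to X$ be a regular immersion of codimension $c$.
If the local rings of $Z$ are sliceable, then $i$ satisfies purity.
\end{Thm}
\begin{proof}
We may assume that $Z$ is defined by $c$ global functions $\ut$.
Let $C\in D^+(Z,\Lambda)$ be a cone of $\gamma_{\ut}(\Lambda)$, and suppose $C\neq0$.
Take $z$ as in Lemma \ref{lem:support} and replace $X$ by $\Spec\cO_{X,z}$.
By \S\ref{subsec:Gysin}, we may assume $\ut$ is a regular sequence.

Choose $\ux$ in $\cO_{X,z}$ whose image in $\cO_{Z,z}$ is a regular sequence with quotient a valuation ring.
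Let $k:Y\to Z$ be its zero scheme.
By Theorem \ref{thm:valuation}, $\ux$ is pure on $Z$, and $\ut,\ux$ is pure on $X$.
By \eqref{eq:transitive}, $Rk^!(\gamma_{\ut}(\Lambda))$ is an isomorphism.
So $Rk^!C=0$, which contradicts the choice of $z$.
\end{proof}

\section{Schemes over Pr\"ufer domains}

\subsection{Local structure}
Let $(A,\fm,\kappa)$ be a local ring essentially of finite presentation over a valuation ring $V$.
Then $A$ is coherent \cite[Cor.~7.3.4]{Gla89}.
If $\wdim A<\infty$, then $A$ is a normal domain \cite[Cor.~4.3]{Ber72}.
The following facts are essentially contained in \cite{Kna08} and \cite[\S3.2]{Lyu26}; we include the short arguments.

\begin{Lem}\label{lem:slice}
Assume $\wdim A<\infty$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{slice:one} For $x\in\fm\setminus\fm^2$ we have $\wdim A/xA<\infty$.
\item\label{slice:all} The ring $A$ is sliceable. If $\fm=\fm^2$, it is a valuation ring.
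\item\label{slice:ideal} A finitely generated proper ideal $I$ with $\wdim A/I<\infty$ is generated by a regular sequence.
\end{enumerate}
\end{Lem}
\begin{proof}
In \ref{slice:one}, the module $\fm/x\fm$ has finite flat dimension over $A/xA$, and it contains $xA/x\fm\cong\kappa$ as a direct summand.
A coherent local ring whose residue field has finite flat dimension has finite weak global dimension, cf. \cite[Th.~2.5.9]{Gla89}.

For the rest we may assume $V\to A$ is local.
The ring $A/\fm_VA$ is Noetherian, and $\fm_V/\fm_V^2$ has dimension at most one.
So $e=\dim_\kappa\fm/\fm^2$ is finite, and we use induction on $e$.

If $e=0$, then $A/\fm_VA$ is a field.
A normal local ring essentially of finite type over $V$ with zero-dimensional closed fiber is a valuation ring \cite[Lem.~3.2.1]{Lyu26}.
Together with \ref{slice:one}, this proves \ref{slice:all}.

In \ref{slice:ideal}, if $I$ contains some $x\notin\fm^2$, we pass to $A/xA$ and use induction.
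So it suffices to show that $I\subseteq\fm^2$ implies $I=0$.
If $e=0$, this holds because a nonzero principal prime of a valuation ring is maximal, and is not idempotent.
If $e>0$, choose $x\in\fm\setminus\fm^2$.
By \ref{slice:one}, both $A/xA$ and $A/(I+xA)$ have finite weak global dimension, so $I\subseteq xA$ by induction.
Since $I$ is prime and $x\notin I$, we get $I=xI$.
Hence $I=0$ by Nakayama's lemma.
\end{proof}

\subsection{Purity and semi-purity}

\begin{Cor}\label{cor:BertinPairs}
Let $Z\to X$ be a finitely presented closed immersion of Bertin-regular schemes over a Pr\"ufer domain.
Then, locally on $X$, it is a regular immersion satisfying purity.
\end{Cor}
\begin{proof}
By Lemma \ref{lem:slice}\ref{slice:ideal}, the ideal is generated by a regular sequence at each point of $Z$.
The conormal sheaf is finitely presented with free stalks, so the codimension is locally constant.
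Apply Lemma \ref{lem:slice}\ref{slice:all} and Theorem \ref{thm:main}.
\end{proof}

\begin{Cor}\label{cor:duality}
Let $D$ be a Pr\"ufer domain, and let $f:X\to\Spec D$ be flat and quasi-projective of pure relative dimension $d$, with $X$ Bertin-regular.
Then $Rf^!\Lambda\cong\Lambda(d)[2d]$.
\end{Cor}
\begin{proof}
Choose a closed immersion $i:X\to U$, with $U$ a quasi-compact open of $\bP^N_D$.
The smooth $D$-scheme $U$ is Bertin-regular, by \cite[Th.~3.1.3]{Gla89} applied to its fibers.
By Corollary \ref{cor:BertinPairs}, $i$ is locally a regular immersion satisfying purity.
Its codimension can be computed on the generic fiber, which is dense, so it is $N-d$.
Hence $Rf^!\Lambda\cong Ri^!\Lambda(N)[2N]\cong\Lambda(d)[2d]$.
\end{proof}

\begin{Thm}\label{thm:semi}
Let $X$ be a Bertin-regular scheme over a Pr\"ufer domain, and let $i:T\to X$ be a closed immersion of finite presentation.
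If $\wdim\cO_{X,z}\geq c$ for all $z\in T$, then $R^qi^!\Lambda=0$ for $q<2c$.
\end{Thm}
\begin{proof}
We may assume $C=i_*Ri^!\Lambda$ is nonzero.
Take $q$, $z\in T$, and $s$ as in Lemma \ref{lem:support}.
We must show $q\geq2c$.
Let $\ux$ be a regular sequence of length $e$ in $A=\cO_{X,z}$ with $W=A/\ux A$ a valuation ring, and let $k:Y=\Spec W\to\Spec A$.
We have $c\leq\wdim A\leq e+\wdim W$ by \cite[Th.~3.1.3]{Gla89}.

By Theorem \ref{thm:valuation}, $R^qk^!C$ is the local cohomology sheaf $\cH^{q-2e}_{T\cap Y}(\Lambda(-e))$ on $Y$.
It has the nonzero germ $s$, so $q\geq2e$.
This suffices if $W$ is a field.
Otherwise, $\Lambda$ has no nonzero section over $\Spec W^{sh}$ supported at the closed point, so $q\neq2e$.
Moreover $\cH^1_{T\cap Y}(\Lambda)=0$, since the strict localizations of $Y$ are irreducible.
Therefore $q\geq2e+2\geq2c$.
\end{proof}

\subsection{The closed fiber}
For a strictly henselian valuation ring with fraction field $L$ and value group $\Gamma$, Kummer classes and cup products give
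\begin{equation}\label{eq:inertia}
H^q(L,\Lambda(q))\cong\textstyle\bigwedge^q(\Gamma/n\Gamma).
\end{equation}
This follows from the structure of the inertia group, cf. \cite[\S6.2]{GR03}.
We also need the following known lemma, cf. \cite{MB22}.

\begin{Lem}\label{lem:samegroup}
Let $V$ be a valuation ring and let $V\to W$ be a flat local map, essentially of finite presentation, such that $W/\fm_VW$ is a field.
Then $W$ is a valuation ring with the same value group as $V$.
\end{Lem}
\begin{proof}
Lift a transcendence basis of the residue field extension.
This gives a local map to $W$ from a Gauss extension $V[T_1,\ldots,T_r]_{\fm_V[T]}$, which is flat by the fiberwise criterion.
The Gauss extension is a valuation ring with the same value group as $V$.
So we may assume the residue field extension is finite.
Then $W^h$ is finite free over $V^h$, and its closed fiber is a field.
Thus every nonzero element of $W^h$ is a unit times a nonzero element of $V$.
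By faithful flatness the same holds in $W$, and the lemma follows.
\end{proof}

\begin{Thm}\label{thm:vertical}
Let $V$ be a valuation ring with fraction field $K$, and let $f:X\to\Spec V$ be flat and locally of finite presentation, with regular fibers.
Let $j:X_K\to X$ and $j_0:\Spec K\to\Spec V$ be the inclusions.
Then the base change map
\[
\beta:f^*Rj_{0*}\Lambda\longrightarrow Rj_*\Lambda
\]
is an isomorphism.
In particular, the stalk of $R^qj_*\Lambda(q)$ over $z\in X$ is $\bigwedge^q(\Gamma/n\Gamma)$, where $\Gamma$ is the value group of $V_{f(z)}$.
\end{Thm}
\begin{proof}
The last statement follows from the first and \eqref{eq:inertia}.
For the first, we may assume $n$ is prime.
Suppose a cone of $\beta$ is nonzero, and take $z$ as in Lemma \ref{lem:support}.
Replace $X$ by $\Spec A$, with $A=\cO_{X,z}$, and localize $V$ so that $V\to A$ is local.

Let $\ux=x_1,\ldots,x_e$ lift a regular system of parameters of $A/\fm_VA$.
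Put $W=A/\ux A$, and let $k:Y=\Spec W\to X$.
By \citestacks{0470}, $W$ is flat over $V$, and $\ux$ is a regular sequence in $A/\fp A$ for every prime $\fp$ of $V$.
By Lemma \ref{lem:samegroup}, $W$ is a valuation ring with the same value group as $V$.
So each $W/\fp W$ is a valuation ring.
To reach a contradiction, we show that $Rk^!\beta$ is an isomorphism.

First, we claim that $\gamma_{\ux}(f^*Rj_{0*}\Lambda)$ is an isomorphism.
By \eqref{eq:inertia}, each sheaf $R^qj_{0*}\Lambda(q)$ is generated by global sections.
It is therefore a filtered union of finite successive extensions of quotients of $\Lambda$.
As $n$ is prime, a nonzero quotient of $\Lambda$ is the constant sheaf $\Lambda_T$ on a closed subset $T=\Spec V/\fp$.
The map $\gamma_{\ux}(f^*\Lambda_T)$ is an isomorphism, by Theorem \ref{thm:valuation} for $A/\fp A$.
This proves the claim.

Next, let $j_Y:Y_K\to Y$ and $k_K:Y_K\to X_K$ be the inclusions.
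Since $\ux$ is pure on $X_K$,
\[
Rk^!Rj_*\Lambda(e)[2e]\cong Rj_{Y*}Rk_K^!\Lambda(e)[2e]\cong Rj_{Y*}\Lambda.
\]
Together with the claim, this identifies $Rk^!\beta(e)[2e]$ with a map $(fk)^*Rj_{0*}\Lambda\to Rj_{Y*}\Lambda$ that is the identity over $Y_K$.
By adjunction it is the base change map for $Y\to\Spec V$.
Corresponding localizations of $V$ and $W$ have the same value group, so this map is an isomorphism by \eqref{eq:inertia}.
\end{proof}

\end{document}
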